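# A least-squares proof of the generalized Birch theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Craciun, Müller, Pantea and Yu extended Birch's theorem to pairs of subspaces satisfying a sign condition. The known proofs use differential topology or Hadamard's global inversion theorem. We give a half-page proof of the full theorem. It uses only the Cauchy–Schwarz inequality, rank–nullity, the derivative of the logarithm, and the existence of a minimum on a compact set.

## 1. Introduction

The operations $\log$, $\exp$, product $x\circ y$ and quotient $x/y$ act on vectors componentwise, and $\|\cdot\|$ is the Euclidean norm. Write $\sigma(v)\in\{-1,0,1\}^n$ for the vector of signs of $v\in\mathbb R^n$, and put $\sigma(S)=\{\sigma(s):s\in S\}$.

The *closure* of a set of sign vectors, denoted by a bar, consists of all sign vectors obtained from its members by replacing some entries (possibly none) by $0$. For subspaces $S,\tilde S\subseteq\mathbb R^n$, the condition $\sigma(S)\subseteq\overline{\sigma(\tilde S)}$ therefore says:

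> **(H)** For every $\tau\in\sigma(S)$ there is $u\in\tilde S$ such that $\tau_iu_i>0$ whenever $\tau_i\ne0$.

**Theorem 1** (Craciun, Müller, Pantea and Yu [3, Theorem 5.7]). *Let $S,\tilde S\subseteq\mathbb R^n$ be subspaces of equal dimension with $\sigma(S)\subseteq\overline{\sigma(\tilde S)}$. Then, for all $x_0,x^*\in\mathbb R^n_{>0}$, the intersection*
$$(x_0+S)\cap(x^*\circ\exp\tilde S^\perp)$$
*consists of exactly one point.*

### Previous results

The case $S=\tilde S$ is the classical theorem of Birch [2] and of Horn and Jackson [5]. It can be proved by minimizing relative entropy on the positive part of $x_0+S$. That argument does not give Theorem 1, because at the minimizer $\log(x/x^*)$ is orthogonal to $S$ rather than to $\tilde S$.

Müller and Regensburger [7, Proposition 3.9] used Brouwer degree to treat the case where $\sigma(S)=\sigma(\tilde S)$ and $S^\perp$ contains a positive vector.

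I know of two proofs of the full theorem.

* The proof in [3] establishes separate lemmas on uniqueness, compactness and transversality. It then applies the transversal preimage theorem for manifolds with boundary and the classification of compact one-dimensional manifolds.
* Müller, Hofbauer and Regensburger [6] characterize all pairs $(S,\tilde S)$ for which the conclusion holds, and show that (H) implies their conditions. Their result is more general. Its proof uses Hadamard's global inversion theorem and an analysis of properness along rays, in terms of faces of polyhedral cones.

Recent work on related existence problems also relies on Hadamard's theorem [4] or on degree theory [1].

### What is new

The contribution of this note is the proof in Section 2, which makes two simplifications.

1. One inequality, with a one-line derivation from (H), replaces the three lemmas on uniqueness, compactness and transversality.
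2. The intersection point is found by minimizing the norm of a residual. No manifolds, degree, fixed-point theorem, or local or global inversion theorem are needed.

The proof does not use the classical Birch theorem, any duality theorem, or any result of the papers above.

## 2. Proof of Theorem 1

Let $Q$ be the orthogonal projection onto $\tilde S$, and put
$$P=(x_0+S)\cap\mathbb R^n_{>0},\qquad F(x)=Q(\log x-\log x^*)\quad\text{for }x\in\mathbb R^n_{>0}.$$
Since $\ker Q=\tilde S^\perp$, we must show that $F$ has exactly one zero in $P$.

**Step 1: the inequality.** For each of the finitely many $\tau\in\sigma(S)$, choose $u^\tau\in\tilde S$ as in (H), scaled so that $\tau_iu^\tau_i\ge1$ whenever $\tau_i\neq0$. Let $C=\max_\tau\|u^\tau\|$. Every $v\in\mathbb R^n$ whose sign vector $\tau$ lies in $\sigma(S)$ then satisfies
$$\|v\|\le\sum_i|v_i|\le\langle u^\tau,v\rangle=\langle u^\tau,Qv\rangle\le C\,\|Qv\|.\tag{1}$$

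**Step 2: there is at most one zero.** Let $x,y\in P$. Since the logarithm is strictly increasing, $\log x-\log y$ has the same signs as $x-y\in S$. So (1) gives
$$\|\log x-\log y\|\le C\,\|F(x)-F(y)\|.\tag{2}$$
In particular, $F$ is injective on $P$.

**Step 3: $\|F\|$ has a minimum on $P$.** Let
$$K=\{y\in P:\|F(y)\|\le\|F(x_0)\|\}.$$
By (2), every $y\in K$ satisfies $\|\log y-\log x_0\|\le2C\|F(x_0)\|$. Hence $K$ lies in a box $[a,b]^n$ with $a>0$. It is closed in this box, so it is compact, and it contains $x_0$. Let $x$ minimize $\|F\|$ on $K$. By the definition of $K$, the point $x$ minimizes $\|F\|$ on all of $P$.

**Step 4: the minimum is zero.** The linear map
$$S\to\tilde S,\qquad s\mapsto Q(s/x),$$
is injective by (1), because $s/x$ has the same signs as $s$. Since $\dim S=\dim\tilde S$, it is onto. Choose $s\in S$ with $Q(s/x)=-F(x)$. For small $t>0$ we have $x+ts\in P$ and
$$F(x+ts)=F(x)+t\,Q(s/x)+o(t)=(1-t)F(x)+o(t).$$
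Minimality gives $\|F(x)\|\le(1-t)\|F(x)\|+o(t)$, that is, $t\|F(x)\|\le o(t)$. Dividing by $t$ and letting $t\to0$ gives $F(x)=0$. ∎

## 3. Remarks

**Comparison.** The table shows how each part of the argument is handled in the three proofs.

| Task | Proof in [3] | Proof in [6] | This proof |
|---|---|---|---|
| Uniqueness | Lemma 5.2 and the injectivity criterion of [7] | Injectivity criterion of [7] | (1) with $v=\log x-\log y$ |
| No escape to the boundary or to infinity | Lemma 5.3: subsequences and three classes of coordinates | Reduction to rays, then faces of cones | The same estimate |
| Nondegeneracy | Lemma 5.4: tangent spaces | Immersion criterion of [7] | (1) with $v=s/x$ |
| Existence | Transversal preimages and classification of 1-manifolds | Hadamard's theorem | Minimize $\lVert F\rVert$ |

**Sources of the ideas.** Comparing the signs of $\log x-\log y$ and $x-y$ is the classical route to uniqueness [5, 7]. In [3, Lemma 5.3], a vector supplied by (H) is paired with the logarithms of a divergent sequence to reach a contradiction. Inequality (1) is a uniform version of that pairing, which is why it can serve all three purposes. For $S=\tilde S$, it is essentially the separation estimate behind Stewart's bound on scaled projections [10]. Solving an equation by minimizing its residual is an old device, used for example in the proof of Theorem 2-11 in [9].

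**A quantitative by-product.** Let $x$ and $y$ be the intersection points for the data $(x_0,x^*)$ and $(x_0,y^*)$. Then $Q(\log x-\log y)=Q(\log x^*-\log y^*)$, so (2) gives
$$\|\log x-\log y\|\le C\,\|\log x^*-\log y^*\|.$$
Thus, in logarithmic coordinates, the intersection point is a globally Lipschitz function of $x^*$. The constant depends only on $S$ and $\tilde S$.

## Appendix: the reaction-network form

In [3, Theorem 5.8], Theorem 1 is translated into a statement about steady states, using standard facts from [7, 8]. For completeness we give the translation, with proofs of those facts. Nothing in this appendix is new or is used above.

Let $G$ be a simple directed graph on $\{1,\dots,m\}$ with $\ell$ connected components. Assume that $G$ is *weakly reversible*, meaning that each component is strongly connected. Let $Y,\tilde Y\in\mathbb R^{n\times m}$; their columns are the stoichiometric and kinetic-order complexes. Given rate constants $\kappa_{ij}>0$ on the edges $i\to j$, put
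$$A_\kappa z=\sum_{i\to j}\kappa_{ij}z_i\,(e_j-e_i),\qquad x^{\tilde Y}=\exp(\tilde Y^{T}\log x).$$
The generalized mass-action system is $\dot x=YA_\kappa x^{\tilde Y}$. Its set of *vertex-balanced steady states* is
$$Z_\kappa=\{x\in\mathbb R^n_{>0}:A_\kappa x^{\tilde Y}=0\}.$$

Let $L$ be the span of the vectors $e_j-e_i$ over all edges $i\to j$. Then $L^\perp$ consists of the vectors that are constant on each component, so $\dim L=m-\ell$. The stoichiometric and kinetic-order subspaces are $S=YL$ and $\tilde S=\tilde YL$. The two deficiencies are
$$\delta=m-\ell-\dim S=\dim(L\cap\ker Y),\qquad \tilde\delta=m-\ell-\dim\tilde S=\dim(L\cap\ker\tilde Y).$$
A *compatibility class* is a set $x_0+S$ with $x_0\in\mathbb R^n_{>0}$.

**Corollary 2.** *Suppose that $\dim S=\dim\tilde S$ and $\sigma(S)\subseteq\overline{\sigma(\tilde S)}$.*

(i) *If $Z_\kappa\neq\varnothing$, then every compatibility class contains exactly one point of $Z_\kappa$.*

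(ii) *$Z_\kappa\ne\varnothing$ for all $\kappa$ if and only if $\tilde\delta=0$. In that case, (i) applies for all $\kappa$.*

(iii) *If $Z_\kappa\ne\varnothing$ and $\delta=0$, then every compatibility class contains exactly one positive steady state, and it is vertex-balanced.*

*Proof.* An irreducible finite continuous-time Markov chain has a unique stationary distribution, and this distribution is positive. Apply this to each component of $G$. It follows that $\ker A_\kappa$ contains a positive vector, and that if $\rho$ is any such vector, the set of all of them is $\rho\circ\exp L^\perp$. Hence
$$x\in Z_\kappa\iff\tilde Y^T\log x\in\log\rho+L^\perp.\tag{3}$$

(i) We have $\tilde Y^Tv\in L^\perp$ if and only if $v\in\tilde S^\perp$. So (3) gives $Z_\kappa=x^*\circ\exp\tilde S^\perp$ for any $x^*\in Z_\kappa$, and Theorem 1 applies.

(ii) By (3), $Z_\kappa\ne\varnothing$ if and only if
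$$\log\rho\in\operatorname{im}\tilde Y^T+L^\perp=(L\cap\ker\tilde Y)^\perp.$$
Every positive $\rho$ lies in $\ker A_\kappa$ for some $\kappa$: take $\kappa_{ij}=f_{ij}/\rho_i$, where $f_{ij}\ge1$ is the number of simple directed cycles through the edge $i\to j$. So the displayed condition holds for all $\kappa$ exactly when $L\cap\ker\tilde Y=\{0\}$.

(iii) The vector $A_\kappa x^{\tilde Y}$ lies in $L$, and $Y$ is injective on $L$ when $\delta=0$. So every positive steady state lies in $Z_\kappa$, and (i) applies. ∎
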